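\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Integer values of the tangent of the arctangent sum]
{Sparsity of the integer values of the tangent of the arctangent sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amdeberhan, Medina and Moll conjectured in 2008 that the rational number
$x_n=\tan(\arctan 1+\cdots+\arctan n)$ is never an integer when $n\ge 5$.
A recent theorem of Ono shows that there are $O(\log N)$ exceptions $n\le N$.
In this paper, we lower this bound to $(\log\log N)^{6+o(1)}$. The conjecture
itself remains open. We first determine the height of $x_n$ up to an error
$o(n)$. We then show that the partial sums of a large class of logarithmically
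divergent series are very seldom extremely close to a given arithmetic
progression of real numbers. Together these results give an asymptotic formula
for the logarithm of the denominator of $x_n$, valid for all but
$(\log\log N)^{6+o(1)}$ indices $n\le N$. The bound on the exceptions rests on
two tools. The first is an auxiliary multilinear polynomial in the spirit of
Runge's method. The second is a zero estimate which comes from the poles of the
Euler--Maclaurin coefficients at the primes that are inert in $\mathbb{Q}(i)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $n$ be a positive integer and let $i=\sqrt{-1}$. For a prime $p$, we write
$\mathbb{Z}_p$ for the ring of $p$-adic integers and $v_p$ for the $p$-adic
valuation. The {\it arctangent sum} $\theta_n$ and its tangent $x_n$ are defined by
$$\theta_n:=\sum_{k=1}^{n}\arctan k\quad{\rm and}\quad x_n:=\tan\theta_n.$$
The number $\theta_n$ is an argument of the Gaussian integer
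\begin{equation}\label{Eq1.1}
\Pi_n:=\prod_{k=1}^{n}(1+ik)=i^n(1-i)_n,
\end{equation}
where $(y)_n:=y(y+1)\cdots(y+n-1)$. Hence $x_n$ is the quotient of the imaginary
part of $\Pi_n$ by its real part. The sequence begins with
$$x_1=1,\quad x_2=-3,\quad x_3=0,\quad x_4=4,\quad x_5=-\frac{9}{19},\quad
x_6=\frac{105}{73}.$$

This sequence was considered by Boros and Moll \cite{[BM]}. Amdeberhan, Medina and
Moll \cite{[AMM]} computed its $2$-adic valuation, which shows that $x_n$ is a
nonzero rational number for every $n\ge 4$. They conjectured that
\begin{equation}\label{Eq1.2}
x_n\notin\mathbb{Z}\quad{\rm for\ all}\ n\ge 5,
\end{equation}
and they related this problem to the square factors of
$|\Pi_n|^2=\prod_{k\le n}(1+k^2)$. Cilleruelo \cite{[Ci1]} proved that the latter
product is a square only for $n=3$. In 2026, Ono \cite{[On]} showed that
(\ref{Eq1.2}) holds for almost all $n$. His result reads as follows.

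\begin{thm}\cite{[On]}\label{thm1.1}
If $x_n$ is an integer, then $|x_n|\ge\exp((\frac12+o(1))n\log n)$ as
$n\to\infty$. Moreover,
$$\#\{n\le N: x_n\in\mathbb{Z}\}=O(\log N).$$
\end{thm}

The order $\log N$ has a simple origin. A huge value of $x_n$ forces the sum
$n\pi/2-\theta_n=\sum_{k\le n}\arctan(1/k)$ to be very close to a multiple of
$\pi/2$. This sum equals $\log n+O(1)$, so it passes $(2/\pi)\log N+O(1)$ such
multiples as $n$ runs up to $N$. Theorem \ref{thm1.1} leaves room for one
exception at every passage. One is thus led to ask how many of these passages can
actually give an integer. We shall prove that very few of them can.

We begin with the size of $x_n$ as a fraction. If $x=a/b$ is in lowest terms with
$b>0$, put $\den(x):=b$ and $\hgt(x):=\log\max(|a|,b)$. Let $\gamma$ be Euler's
constant, and let
\begin{equation}\label{Eq1.3}
S:=\sum_{p>2}\frac{(-1)^{(p-1)/2}\log p}{p-1}\quad{\rm and}\quad
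\kappa:=\frac12\Big(\gamma-1+\log\frac{\sqrt2}{\pi}-S\Big),
\end{equation}
where the primes are taken in increasing order. Our first result sharpens the
first assertion of Theorem \ref{thm1.1}.

\begin{thm}\label{thm1.2}
As $n\to\infty$, one has
$$\hgt(x_n)=\frac12 n\log n+\kappa n+o(n).$$
\end{thm}

To pass from the height to the denominator, one has to keep $\theta_n$ away from
the multiples of $\pi/2$. We treat this problem in a more general setting. A power
series
$$g(z)=\sum_{r=1}^{\infty}\frac{e_r}{r}z^r$$
is called {\it admissible} if it satisfies the following two conditions.

{\bf Condition I}: All $e_r$ are integers, $e_1=1$, and there is a real number
$E\ge 1$ such that $|e_r|\le E^r$ for all $r$.

{\bf Condition II}: The set $\mathcal{P}$ of the primes $p$ with
$e_p\not\equiv 1\pmod p$ has positive lower density in the set of all primes.

The series $\arctan z$ and $z$ are both admissible. The central result of the
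paper is the following one.

\begin{thm}\label{thm1.3}
Let $g$ be admissible, and let $(s_n)_{n\ge1}$ be a sequence of real numbers such
that $s_n-s_{n-1}=g(1/n)$ for all $n>E$. Let $\eta$ and $\tau$ be real numbers with
$\tau>0$. Then for $N\ge 100$, the number of integers $n$ with $3\le n\le N$ and
\begin{equation}\label{Eq1.4}
\dist(s_n,\eta+\tau\mathbb{Z})\le n^{-(\log\log n)^3}
\end{equation}
is $O((\log\log N)^6(\log\log\log N)^3)$. The implied constant does not depend
on $\eta$.
\end{thm}

Combining Theorems \ref{thm1.2} and \ref{thm1.3}, we obtain our main result on the
conjecture of Amdeberhan, Medina and Moll.

\begin{thm}\label{thm1.4}
There is a set $\mathcal{E}$ of positive integers with the following properties.

{\rm (i).} For $N\ge100$, one has
$\#\{n\in\mathcal{E}:n\le N\}=O((\log\log N)^6(\log\log\log N)^3)$.

{\rm (ii).} As $n\to\infty$ outside $\mathcal{E}$, one has
$\log\den(x_n)=\frac12 n\log n+\kappa n+o(n)$.

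\noindent In particular,
$$\#\{n\le N:x_n\in\mathbb{Z}\}=O\big((\log\log N)^6(\log\log\log N)^3\big).$$
\end{thm}

Theorem \ref{thm1.4} falls short of (\ref{Eq1.2}): we do not prove that the number
of exceptions is finite. The remark at the end of Section 4 explains why no
statement that is uniform in $\eta$ can do so.

The idea of the proof of Theorem \ref{thm1.3} is this. Inverting the
Euler--Maclaurin expansion of $s_n$ shows that every solution of (\ref{Eq1.4}) is
very close to the value of a truncation of one fixed Laurent series at a term of
one fixed geometric progression. Given $J$ solutions, their $2^J$ subproducts
involve comparatively few powers of the ratio of this progression. So a signed sum
of the subproducts has absolute value less than $1$. Since this sum is an integer,
we get a contradiction once we know that it is nonzero. Constructing a small
integer from expansions at infinity is the principle of Runge's method
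\cite{[Ru]}, and we find the signs by the pigeonhole argument of Thue and Siegel.
The nonvanishing comes from the new primes in the denominators of the Laurent
series. This is a quantitative form of the reasoning behind Eisenstein's theorem
on algebraic power series \cite{[Ei]}.

The plan of the paper is the following. In Section 2, we compute the common factor
of the real and imaginary parts of $\Pi_n$ and prove Theorem \ref{thm1.2}. In
Section 3, we study the arithmetic and analytic properties of the Euler--Maclaurin
series and of its inverse. Section 4 contains the construction of the auxiliary
polynomial, the zero estimate and the proof of Theorem \ref{thm1.3}. In Section 5,
we deduce Theorem \ref{thm1.4} and close with an example.

In all that follows, $p$ denotes a prime. We write $\{y\}$ for the fractional part
of $y$ and $\|y\|$ for $\dist(y,\mathbb{Z})$. The symbol $[z^k]F$ means the
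coefficient of $z^k$ in $F$. The {\it degree} of a nonzero Laurent polynomial is the
largest exponent occurring in it, and its {\it length} is the sum of the absolute
values of its coefficients.

\section{Valuations of $\Pi_n$, roots of $\nu^2+1$ modulo primes and proof of
Theorem \ref{thm1.2}}

Let $G_n$ be the greatest common divisor of the real and imaginary parts of
$\Pi_n$. The real and imaginary parts of $\Pi_n/G_n$ are, up to sign, the
denominator and the numerator of $x_n$. Therefore
\begin{equation}\label{Eq2.1}
\hgt(x_n)=\log\frac{|\Pi_n|}{G_n}+O(1)\quad{\rm and}\quad
\den(x_n)=\frac{|\Pi_n|}{G_n}|\cos\theta_n|.
\end{equation}
The aim of this section is to evaluate $\log G_n$. At the primes of size about $n$,
we use the theorem of Duke, Friedlander and Iwaniec. It was used in the same way by
Cilleruelo \cite{[Ci2]} for the least common multiple of a quadratic sequence, and
by Hong and Wang \cite{[HW]} for the valuations of Pochhammer symbols with
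quadratic parameters. For $p\equiv1\pmod4$, let $\nu_p$ be the root of
$\nu^2+1\equiv0\pmod p$ with $p/2<\nu_p<p$. We need the following special case.

\begin{lem}\cite{[DFI]}\label{lem2.1}
Let $1/2\le a<b\le1$. Then as $y\to\infty$,
$$\#\Big\{p\le y: p\equiv1\ ({\rm mod}\ 4),\ a\le\frac{\nu_p}{p}<b\Big\}
\sim(b-a)\frac{y}{\log y}.$$
\end{lem}

\begin{lem}\label{lem2.2}
For $n\ge2$, the following assertions hold.

{\rm (i).} One has $v_2(G_n)=n/4+O(1)$, and $v_p(G_n)=0$ if $p\equiv3\pmod4$ or
$p>2n$.

{\rm (ii).} If $p\equiv1\pmod4$ and $p\le2n$, then
$$v_p(G_n)=\frac{n}{p-1}+O\Big(\frac{\log n}{\log p}\Big).$$

{\rm (iii).} If $p\equiv1\pmod4$ and $p^2\nmid k^2+1$ for all $1\le k\le n$, then
$v_p(G_n)$ equals $\lfloor n/p\rfloor+1$ when $\nu_p/p\le\{n/p\}$, and equals
$\lfloor n/p\rfloor$ otherwise.
\end{lem}

\begin{proof}
The number $G_n$ is the largest positive integer dividing $\Pi_n$ in
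$\mathbb{Z}[i]$. The Gaussian prime $1+i$ divides $1+ik$ exactly once if $k$ is
odd, and does not divide it if $k$ is even. This gives the value of $v_2(G_n)$. A
prime $p\equiv3\pmod4$ remains prime in $\mathbb{Z}[i]$ and divides no factor
$1+ik$.

Let $p\equiv1\pmod4$, and let $\iota\in\mathbb{Z}_p$ satisfy $\iota^2=-1$. By
(\ref{Eq1.1}), $v_p(G_n)$ is the smaller of the two numbers
\begin{equation}\label{Eq2.2}
v_p\big((1\pm\iota)_n\big)=\sum_{l\ge1}
\#\{1\le k\le n: k\equiv\mp\iota\ ({\rm mod}\ p^l)\}.
\end{equation}
If $p>2n$, then $\nu_p>n$, and so one of these two numbers is zero. This finishes
part (i).

The $l$-th term of (\ref{Eq2.2}) differs from $n/p^l$ by at most $1$, and it
vanishes if $p^l>n^2+1$. This gives part (ii).

Under the hypothesis of part (iii), only the term $l=1$ can be nonzero. For
$1\le\nu<p$, the number of $k$ with $1\le k\le n$ and $k\equiv\nu\pmod p$ is
$\lfloor n/p\rfloor+1$ if $\nu/p\le\{n/p\}$, and is $\lfloor n/p\rfloor$ otherwise.
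So the minimum is attained at the larger root $\nu_p$, and Lemma \ref{lem2.2}
follows.
\end{proof}

We now turn to the first of our theorems.\\

{\it Proof of Theorem \ref{thm1.2}.}
In this proof, $\sum'$ denotes a sum over primes $p\equiv1\pmod4$. Put
$$\Delta_p:=\Big(v_p(G_n)-\frac{n}{p-1}\Big)\log p,$$
fix $\epsilon\in(0,1)$, and let $n\to\infty$. By Lemma \ref{lem2.2} (ii), one has
$\Delta_p=O(\log n)$ for $p\equiv1\pmod4$ and $p\le2n$. Hence
$\sum'_{p\le\epsilon n}\Delta_p=O(\epsilon n)$ for large $n$, with an absolute
implied constant.

Let $\epsilon n<p\le2n$. If $p^2\mid k^2+1$ for some $1\le k\le n$, then
$k^2-Dp^2=-1$ for a non-square positive integer $D\le2/\epsilon^2$. So
$k+p\sqrt D$ is a unit of $\mathbb{Q}(\sqrt D)$ lying in $(1,3n]$. For each $D$
there are $O(\log n)$ such units, so these primes contribute $o(n)$. For the other
primes in this range, Lemma \ref{lem2.2} (iii) gives
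$$\Delta_p=\Big(\Psi\Big(\frac pn,\frac{\nu_p}{p}\Big)+O_\epsilon\Big(\frac1n\Big)
\Big)\log p,$$
where $\Psi(y,t):=1-\{1/y\}$ if $t\le\{1/y\}$, and $\Psi(y,t):=-\{1/y\}$ otherwise.

By Lemma \ref{lem2.1}, the measure which puts the mass $(\log p)/n$ at each point
$(p/n,\nu_p/p)$ converges to the Lebesgue measure on $[\epsilon,2]\times[1/2,1]$.
The function $\Psi$ is Riemann integrable there, and
$\int_{1/2}^1\Psi(y,t)\,dt=-\frac12\|1/y\|$. Letting $\epsilon\to0$, we conclude
that
$${\sum_{p\le2n}}'\Delta_p=-\frac n2\int_0^2\Big\|\frac1y\Big\|\,dy+o(n).$$
Integration by parts and Wallis' product give
$$\int_0^2\Big\|\frac1y\Big\|\,dy=\int_{1/2}^{\infty}\frac{\|t\|}{t^2}\,dt
=1+\sum_{k=1}^{\infty}\log\Big(1-\frac{1}{4k^2}\Big)=1+\log\frac2\pi.$$

On the other hand, the prime number theorem for arithmetic progressions, with its
classical error term, shows that the series $S$ converges and that
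$\sum_{p\le y}(\log p)/(p-1)=\log y-\gamma+o(1)$. Thus
$${\sum_{p\le2n}}'\frac{\log p}{p-1}=\frac12(\log n-\gamma+S)+o(1).$$
Together with Lemma \ref{lem2.2} (i), these formulas yield
$$\log G_n=\frac n4\log2+\frac n2\Big(\log n-\gamma+S-1-\log\frac2\pi\Big)+o(n).$$
Finally, $\log|\Pi_n|=\log n!+O(1)=n\log n-n+O(\log n)$. Theorem \ref{thm1.2} now
follows from (\ref{Eq2.1}) and (\ref{Eq1.3}). \hfill$\Box$

\section{The Euler--Maclaurin series and its inverse}

In this section and the next one, $g$ and $(s_n)$ are as in Theorem \ref{thm1.3},
and we put $C:=11E^2$. We shall express $n$ in terms of $\exp(s_n)$ by a formal
Laurent series with rational coefficients, and control both the coefficients and
the error of truncation.

Let $B_j$ be the Bernoulli numbers, defined by $t/(e^t-1)=\sum_{j\ge0}B_jt^j/j!$.
One has $|B_j|\le j!$. By the theorem of von Staudt and Clausen (see Chapter 15 of
\cite{[IR]}), the denominator of $B_j$ is a product of distinct primes $p\le j+1$,
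and $pB_{p-1}\equiv-1\pmod p$ for every odd prime $p$. For $k\ge1$, define
\begin{equation}\label{Eq3.1}
c_k:=-\frac1k\sum_{j=0}^{k}\binom kj B_j\frac{e_{k+1-j}}{k+1-j},
\quad{\rm and\ let}\quad\phi(z):=\sum_{k=1}^{\infty}c_kz^k.
\end{equation}
The next lemma says that $\log n+\phi(1/n)$ formally satisfies the same recurrence
as $s_n$. It is a form of the Euler--Maclaurin formula.

\begin{lem}\label{lem3.1}
In $\mathbb{Q}[[z]]$ one has
$$\phi(z)-\phi\Big(\frac{z}{1-z}\Big)-\log(1-z)=g(z).$$
\end{lem}

\begin{proof}
Put $\lambda_0:=1$ and $\lambda_k:=-kc_k$ for $k\ge1$. The coefficient of $z^r$ on
the left-hand side is
$$\frac1r-\sum_{k=1}^{r-1}\binom{r-1}{k-1}c_k
=\frac1r\sum_{k=0}^{r-1}\binom rk\lambda_k.$$
By (\ref{Eq3.1}) and $e_1=1$, we have
$(e^t-1)\sum_{k\ge0}\lambda_kt^k/k!=\sum_{r\ge1}e_rt^r/r!$. Hence
$\sum_{k<r}\binom rk\lambda_k=e_r$, which is what we need.
\end{proof}

Let $z=z(w)$ be the compositional inverse of $w=ze^{-\phi(z)}$. We define rational
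numbers $b_0=1,b_1,b_2,\ldots$ and a formal Laurent series $X$ by
\begin{equation}\label{Eq3.2}
e^{-\phi(z(w))}=\sum_{k=0}^{\infty}b_kw^k\quad{\rm and}\quad
X(u):=\sum_{k=0}^{\infty}b_ku^{1-k}.
\end{equation}
For a positive integer $W$, let $X_W(u):=\sum_{k=0}^{W}b_ku^{1-k}$.

\begin{lem}\label{lem3.2}
The following assertions hold.

{\rm (i).} For all $k\ge1$, one has $|c_k|\le(Ck)^k$ and $|b_k|\le(Ck)^k$.

{\rm (ii).} For all $k\ge0$, the number $(2k)!^4b_k$ is an integer.

{\rm (iii).} If $p$ is an odd prime in $\mathcal{P}$, then $v_p(b_k)\ge0$ for
$k\le p-2$, and $v_p(b_{p-1})=-1$.
\end{lem}

\begin{proof}
Let $k\ge1$. The Lagrange inversion formula (see Section 5.4 of \cite{[St]}) gives
\begin{equation}\label{Eq3.3}
b_k=-\frac1k[z^{k-1}]\phi'e^{(k-1)\phi}
=-c_k-\sum_{r=2}^{k}\frac{(k-1)^{r-1}}{r!}
\sum_{k_1+\cdots+k_r=k\atop k_1,\ldots,k_r\ge1}c_{k_1}\cdots c_{k_r}.
\end{equation}

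(i). By (\ref{Eq3.1}), one has $|c_k|\le2^kk!E^{k+1}\le(2E^2k)^k$. Each inner sum
in (\ref{Eq3.3}) has at most $2^k$ terms. So
$|b_k|\le e^k2^k(2E^2k)^k\le(Ck)^k$.

(ii). The denominator of $c_k$ divides $k\,(k+1)!^2$, and hence divides $(2k)!^3$.
Since $(2k_1)!\cdots(2k_r)!$ and $r!$ both divide $(2k)!$, the assertion follows
from (\ref{Eq3.3}).

(iii). If $k\le p-2$, then all terms of (\ref{Eq3.1}) are $p$-integral. If
$k=p-1$, then only the terms with $j=0$ and $j=p-1$ can fail to be so, and we get
$$pc_{p-1}\equiv-\frac{e_p+pB_{p-1}}{p-1}\equiv e_p-1\not\equiv0\pmod p.$$
For $k\le p-1$, the terms with $r\ge2$ in (\ref{Eq3.3}) are $p$-integral. Part
(iii) follows, and with it Lemma \ref{lem3.2}.
\end{proof}

The series $X$ need not converge. However, its truncations recover $n$ from $s_n$
with high accuracy.

\begin{lem}\label{lem3.3}
The limit $\sigma:=\lim_{n\to\infty}(s_n-\log n)$ exists. Let $C_1:=64C^2$, and let
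$W$ and $n$ be positive integers with $n\ge C_1W$. If $u$ is a positive real
number with $\delta:=|s_n-\sigma-\log u|\le1$, then
$$|n-X_W(u)|\le C_1n\Big(\delta+\Big(\frac{C_1W}{n}\Big)^{W+1}\Big).$$
\end{lem}

\begin{proof}
Put $\rho:=1/(8CW)$, so that $\rho n\ge8C$. Let
$\phi_W(z):=\sum_{k=1}^Wc_kz^k$ and $\beta_W(z):=\sum_{k=0}^Wb_kz^k$. By Lemma
\ref{lem3.2} (i),
\begin{equation}\label{Eq3.4}
|\phi_W(z)|\le\frac13\quad{\rm and}\quad|\beta_W(z)|\le\frac43
\quad{\rm for}\ |z|\le2\rho.
\end{equation}

First we consider
$$F_1(z):=\phi_W(z)-\phi_W\Big(\frac{z}{1-z}\Big)-\log(1-z)-g(z).$$
On the disc $|z|\le\rho$, this function is holomorphic and bounded by $1$. By Lemma
\ref{lem3.1}, it vanishes to order at least $W+2$ at $0$. So Schwarz's lemma gives
$|F_1(1/m)|\le(\rho m)^{-W-2}$ for all $m\ge n$. Put
$\ell_m:=\log m+\phi_W(1/m)$. Then
$$(\ell_m-s_m)-(\ell_{m-1}-s_{m-1})=F_1(1/m).$$
Summing over $m>n$, we see that $\sigma$ exists and that
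\begin{equation}\label{Eq3.5}
|s_n-\sigma-\ell_n|\le\sum_{m>n}(\rho m)^{-W-2}\le8C(\rho n)^{-W-1}.
\end{equation}

Next we consider
$$F_2(z):=\beta_W\big(ze^{-\phi_W(z)}\big)-e^{-\phi_W(z)}.$$
By (\ref{Eq3.4}), it is bounded by $3$ on $|z|\le\rho$. By (\ref{Eq3.2}), it
vanishes to order at least $W+1$ at $0$. Put $v:=\exp(\ell_n)$, which lies in
$[n/2,2n]$. Then
\begin{equation}\label{Eq3.6}
|X_W(v)-n|=v|F_2(1/n)|\le6n(\rho n)^{-W-1}.
\end{equation}

It remains to replace $v$ by $u$. By (\ref{Eq3.5}), we have
$$|\log(u/v)|\le\delta+8C(\rho n)^{-W-1}\le2.$$
Hence $\min(u,v)\ge n/15\ge1/(2\rho)$ and $|u-v|\le15n|\log(u/v)|$. For real
$y\ge1/(2\rho)$, one has $|X_W'(y)|\le1+\sum_{k\ge2}(k-1)4^{-k}\le2$. So
(\ref{Eq3.6}) gives
$$|X_W(u)-n|\le30n\delta+(240C+6)n(\rho n)^{-W-1}.$$
Since $C_1\ge240C+6$ and $1/\rho\le C_1W$, this proves Lemma \ref{lem3.3}.
\end{proof}

\section{Multilinear auxiliary polynomials, a zero estimate and proof of Theorem
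\ref{thm1.3}}

In this section, we show that the values of $X_W$ at many terms of a geometric
progression cannot all be extremely close to integers. We first work with formal
series, and substitute real numbers only in Lemma \ref{lem4.4}.

Let $J\ge2$ and $H$ be positive integers, and let $h_1,\ldots,h_J$ be distinct
integers in $[0,H]$. Let $U$ and $T$ be indeterminates, and put
$$\xi_j:=X(UT^{h_j})\in\mathbb{Q}[T,T^{-1}]((U^{-1}))\quad{\rm and}\quad
\xi:=(\xi_1,\ldots,\xi_J).$$
Let $\mathcal{M}_J$ be the set of the polynomials
$$P(y_1,\ldots,y_J)=\sum_{I\subseteq\{1,\ldots,J\}}\epsilon_I\prod_{j\in I}y_j
\quad{\rm with\ all}\ \epsilon_I\in\{-1,0,1\}.$$
This set is stable under the partial derivatives $\partial_j=\partial/\partial y_j$.
For $P\in\mathcal{M}_J$, we write $P(\xi)=\sum_{a\le J}P_a(T)U^a$. Explicitly,
\begin{equation}\label{Eq4.1}
P_a(T)=\sum_{I}\epsilon_I\sum_{(k_j)}\ \prod_{j\in I}b_{k_j}T^{(1-k_j)h_j},
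\end{equation}
where $(k_j)_{j\in I}$ runs over the families of nonnegative integers with sum
$\#I-a$. We say that $P$ is {\it small} if $P_a=0$ for all $a\ge0$. In the lemmas
below, the meaning of ``sufficiently large'' depends only on $g$ and $E$.

\begin{lem}\label{lem4.1}
Let $P\in\mathcal{M}_J$, and let $a$ and $w$ be integers with $a\le J$ and
$w\ge\max(J,J-a)$. Then the following assertions hold.

{\rm (i).} All exponents occurring in $P_a$ lie in $[-wH,JH]$.

{\rm (ii).} The coefficients of $(2w)!^4P_a$ are integers.

{\rm (iii).} The sum (\ref{Eq4.1}) has at most $8^w$ terms, and the length of $P_a$
is at most $(8Cw)^w$.
\end{lem}

\begin{proof}
In every term of (\ref{Eq4.1}) one has $\sum k_j\le w$. This gives part (i). It
also gives part (ii) by Lemma \ref{lem3.2} (ii), because $\prod(2k_j)!$ divides
$(2w)!$. There are $2^J$ sets $I$, and at most $2^{w+J}$ families $(k_j)$ for each
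of them. Moreover $\prod|b_{k_j}|\le(Cw)^w$ by Lemma \ref{lem3.2} (i). So part
(iii) holds as well.
\end{proof}

Taking $w=J$, we see that for sufficiently large $J$ and $0\le a\le J$,
\begin{equation}\label{Eq4.2}
\text{the coefficients of $(2J)!^4P_a$ are integers of absolute value at most
$J^{10J}$.}
\end{equation}

\begin{lem}\label{lem4.2}
If $J$ is sufficiently large and $H\le e^{J/2}$, then $\mathcal{M}_J$ contains a
nonzero small polynomial.
\end{lem}

\begin{proof}
There are $2^{2^J}$ polynomials $P\in\mathcal{M}_J$ with all
$\epsilon_I\in\{0,1\}$. By Lemma \ref{lem4.1} (i) and (\ref{Eq4.2}), the number of
possible tuples $(P_0,\ldots,P_J)$ is at most
$$(2J^{10J}+1)^{(J+1)(2JH+1)}=\exp\big(O(J^4e^{J/2})\big).$$
As $e^{1/2}<2$, this is less than $2^{2^J}$ for large $J$. Hence two distinct
polynomials give the same tuple, and their difference is as required.
\end{proof}

We now come to the zero estimate. It provides a small polynomial whose expansion
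does not start too late. This is the only place where we use the density in
Condition II. Fix $\delta_0\in(0,1]$ such that $\mathcal{P}$ contains at least
$\delta_0y/\log y$ primes $p\le y$ for all large $y$, and put
\begin{equation}\label{Eq4.3}
K:=\big\lceil40\delta_0^{-1}J^2\log J\big\rceil.
\end{equation}
For large $J$ one has $\log K\le3\log J$, and so $\mathcal{P}$ contains more than
$12J^2$ primes $p\le K$.

\begin{lem}\label{lem4.3}
If $J$ is sufficiently large and $H\le e^{J/2}$, then there exist
$P\in\mathcal{M}_J$ and an integer $a$ with $-K<a<0$ such that $P_a\ne0$ and
$P_{a'}=0$ for all $a'>a$.
\end{lem}

\begin{proof}
By Lemma \ref{lem4.2}, we may choose a nonzero small $P\in\mathcal{M}_J$ of least
total degree. A nonzero constant is not small, so some $\partial_jP$ is nonzero. By
the minimality of $P$, this derivative is not small. Let $a_0$ be the largest
integer such that $(\partial_jP)_{a_0}\ne0$ for at least one $j$. Then
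$0\le a_0\le J$. Put
$$\chi_j:=(\partial_jP)_{a_0}\quad{\rm and}\quad\Omega:=\{j:\chi_j\ne0\}.$$
For $j\in\Omega$, let $d_j$ be the degree of $\chi_j$, and write its leading
coefficient as $N_j/(2J)!^4$. By (\ref{Eq4.2}), $N_j$ is an integer with
$0<|N_j|\le J^{10J}$.

We claim that there is a prime $p\in\mathcal{P}$ with $2J<p\le K$ satisfying the
following two requirements:

(a). $p\nmid N_j$ for all $j\in\Omega$.

(b). The integers $d_j+(2-p)h_j$ with $j\in\Omega$ are pairwise distinct.

\noindent Indeed, each $N_j$ has at most $10J$ prime factors larger than $J$, so
(a) excludes at most $10J^2$ primes $p>2J$. Since the $h_j$ are distinct, (b)
excludes at most one prime for each pair of indices. Counting also the primes
$p\le2J$, we have excluded at most $12J^2$ primes. The claim follows from the
choice of $K$.

Fix such a prime $p$. Let
$$\zeta_j:=\sum_{k\ge p-1}b_k(UT^{h_j})^{1-k}\quad{\rm and}\quad
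\zeta:=(\zeta_1,\ldots,\zeta_J).$$
By Lemma \ref{lem3.2} (iii), $P(\xi-\zeta)$ is a Laurent polynomial in $U$ and $T$
with $p$-integral coefficients. As $P$ is multilinear, Taylor's formula reads
\begin{equation}\label{Eq4.4}
P(\xi-\zeta)=P(\xi)-\sum_{j=1}^{J}(\partial_jP)(\xi)\zeta_j
+\sum_{\#I\ge2}(-1)^{\#I}(\partial_IP)(\xi)\prod_{j\in I}\zeta_j,
\end{equation}
where $\partial_I:=\prod_{j\in I}\partial_j$. In the last sum, every exponent of
$U$ is at most
$$J-\#I+(2-p)\#I\le J+2-2p<a_0+2-p.$$
In $(\partial_jP)(\xi)$, every exponent of $U$ is at most $a_0$. Comparing the
coefficients of $U^{a_0+2-p}$ in (\ref{Eq4.4}), we therefore find that
\begin{equation}\label{Eq4.5}
P_{a_0+2-p}(T)-b_{p-1}\sum_{j\in\Omega}\chi_j(T)T^{(2-p)h_j}
\in\mathbb{Z}_p[T,T^{-1}].
\end{equation}
By (b), the leading coefficient of the sum over $\Omega$ is $N_j/(2J)!^4$ for one
$j\in\Omega$. By (a) and $p>2J$, this is a $p$-adic unit. Since
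$v_p(b_{p-1})=-1$, the relation (\ref{Eq4.5}) forces $P_{a_0+2-p}\ne0$.

Let $a$ be the largest integer with $P_a\ne0$. Then $a<0$ because $P$ is small, and
$a\ge a_0+2-p>-K$. This establishes Lemma \ref{lem4.3}.
\end{proof}

For a large real number $L$, we now set
\begin{equation}\label{Eq4.6}
J:=\lceil2\log L\rceil,\quad W:=2K\quad{\rm and}\quad R:=2\,(2W)!^4(8CW)^W,
\end{equation}
where $K$ is given by (\ref{Eq4.3}). Note that
\begin{equation}\label{Eq4.7}
W=O\big((\log L)^2\log\log L\big)\quad{\rm and}\quad
\log R=O\big((\log L)^2(\log\log L)^2\big).
\end{equation}

\begin{lem}\label{lem4.4}
Let $L$ be sufficiently large, let $H\le L$, and let $h_1,\ldots,h_J$ be distinct
integers in $[0,H]$. Let $u$ and $t$ be real numbers such that
$$u\ge e^L,\quad t\ge R\quad{\it and}\quad t^{WH}\le u^{1/10}.$$
Then $\|X_W(ut^{h_j})\|>u^{-3K/2}$ for at least one $j$.
\end{lem}

\begin{proof}
Put $y_j:=X_W(ut^{h_j})$. Suppose that there are integers $n_1,\ldots,n_J$ with
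$|n_j-y_j|\le u^{-3K/2}$ for all $j$. Since $H\le L\le e^{J/2}$, we can take $P$
and $a$ as in Lemma \ref{lem4.3}. We shall show that the integer
$P(n_1,\ldots,n_J)$ has absolute value strictly between $0$ and $1$. Observe that
$J-a+1\le W$, and that $R\le u^{1/10}$ by (\ref{Eq4.7}).

{\sc Step 1.} We estimate the main term. Apply Lemma \ref{lem4.1} with $w=W$. The
degree $d$ of $P_a$ satisfies $|d|\le WH$. Its leading coefficient has absolute
value at least $(2W)!^{-4}$, and its length is at most $(8CW)^W$. Since $t\ge R$,
we get
$$Rt^d\ge|P_a(t)|\ge t^d\Big(\frac{1}{(2W)!^4}-\frac{(8CW)^W}{t}\Big)
\ge\frac{t^d}{R}.$$
Therefore
\begin{equation}\label{Eq4.8}
u^{-1/5}\le|P_a(t)|\le u^{1/5}.
\end{equation}

{\sc Step 2.} We estimate the tail. The number $P(y_1,\ldots,y_J)$ is obtained from
the expansion of $P(\xi)$ by deleting the terms of (\ref{Eq4.1}) in which some
$k_j$ exceeds $W$, and then substituting $(u,t)$ for $(U,T)$. No term of $P_{a'}$
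with $a'\ge a$ is deleted. For $a'<a$, at most $8^{J-a'}$ terms of $P_{a'}$ remain,
and each of them has absolute value at most $(CW)^{J-a'}t^{JH}$. Since
$u\ge16CW$, it follows that
\begin{align}\label{Eq4.9}
|P(y_1,\ldots,y_J)-P_a(t)u^a|&\le\sum_{a'<a}(8CW)^{J-a'}t^{JH}u^{a'}\\
&\le2(8CW)^Wt^{JH}u^{a-1}\le u^{a-4/5}.\notag
\end{align}

{\sc Step 3.} We pass to the integers $n_j$. By (\ref{Eq3.4}), one has
$|y_j|\le\frac43ut^H$. So all $y_j$ and $n_j$ lie in $[-u^2,u^2]$. As $K\ge6J$, the
mean value theorem gives
\begin{equation}\label{Eq4.10}
|P(n_1,\ldots,n_J)-P(y_1,\ldots,y_J)|\le J2^Ju^{2J}u^{-3K/2}\le u^{-K}\le u^{a-1}.
\end{equation}

From (\ref{Eq4.8}) to (\ref{Eq4.10}) and $a\le-1$, we obtain
$$0<u^{a-1/5}-2u^{a-4/5}\le|P(n_1,\ldots,n_J)|\le u^{a+1/5}+2u^{a-4/5}<1.$$
This is impossible, and so Lemma \ref{lem4.4} holds.
\end{proof}

With Lemma \ref{lem4.4} in hand, we can count the solutions of (\ref{Eq1.4}).\\

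{\it Proof of Theorem \ref{thm1.3}.}
For every solution $n\ge3$ of (\ref{Eq1.4}), choose an integer $m(n)$ with
$|s_n-\eta-m(n)\tau|\le n^{-(\log\log n)^3}$, and put
$$u(n):=\exp\big(\eta-\sigma+m(n)\tau\big).$$
Then
\begin{equation}\label{Eq4.11}
|s_n-\sigma-\log u(n)|\le n^{-(\log\log n)^3}.
\end{equation}
Since $s_n-\sigma-\log n\to0$, there is an $n_0$, independent of $\eta$, such that
$n/2\le u(n)\le2n$ for all solutions $n\ge n_0$. Let $L$ be sufficiently large, and
let $\mathcal{E}_L$ be the set of the solutions $n\ge n_0$ with
$L\le\log u(n)<2L$. We use the notation (\ref{Eq4.6}).

Let $n\in\mathcal{E}_L$. Then $\log n\ge L-1$, and so (\ref{Eq4.7}) gives
$n\ge C_1W$ and $(\log\log n)^3\ge W+1$. By Lemma \ref{lem3.3} and
(\ref{Eq4.11}),
\begin{equation}\label{Eq4.12}
|n-X_W(u(n))|\le2C_1(C_1W)^{W+1}n^{-W}\le u(n)^{-3K/2}.
\end{equation}
Here the last inequality holds because $n^{-W}\le2^Wu(n)^{-2K}$ and
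$2^{W+1}C_1(C_1W)^{W+1}\le e^L$. In particular, $n$ is the integer nearest to
$X_W(u(n))$. Hence the map $n\mapsto m(n)$ is injective on $\mathcal{E}_L$.

Put $Q:=\lceil(\log R)/\tau\rceil$, and divide $[L,2L)$ into $10W$ intervals of
equal length. We sort the elements $n$ of $\mathcal{E}_L$ into $10WQ$ classes,
according to the interval containing $\log u(n)$ and the residue of $m(n)$ modulo
$Q$. We claim that every class has fewer than $J$ elements.

Suppose that $n_1,\ldots,n_J$ are distinct elements of one class. Let
$u:=\min_ju(n_j)$ and $t:=e^{Q\tau}$, so that $u\ge e^L$ and $t\ge R$. Then
$u(n_j)=ut^{h_j}$ with distinct nonnegative integers $h_j$. Their maximum $H$
satisfies $H\log t\le L/(10W)$. Thus $H\le L$ and $t^{WH}\le u^{1/10}$. But
(\ref{Eq4.12}) gives $\|X_W(ut^{h_j})\|\le u^{-3K/2}$ for all $j$, contrary to
Lemma \ref{lem4.4}. This proves the claim.

By the claim and (\ref{Eq4.7}), we have
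$$\#\mathcal{E}_L\le10WQJ=O\big((\log L)^5(\log\log L)^3\big).$$
Apart from a bounded number of them, the solutions $n\le N$ lie in the sets
$\mathcal{E}_L$ for which $L$ is a sufficiently large power of $2$ with
$L\le\log(2N)$. There are $O(\log\log N)$ such values of $L$, and none of the
constants depends on $\eta$. Summing over $L$ gives Theorem \ref{thm1.3}.
\hfill$\Box$\\

{\it Remark.} Condition II cannot be dropped. The series $g(z)=\log(1+z)$ satisfies
Condition I, and for it one may take $s_n=\log(n+1)$. With $\eta=0$ and
$\tau=\log2$, every $n=2^m-1$ with $m\ge2$ then satisfies (\ref{Eq1.4}).

Nor can the conclusion of Theorem \ref{thm1.3} be improved to finiteness for all
$\eta$. Since $s_n\to\infty$ and $s_n-s_{n-1}\to0$, every tail of $(s_n)$ is dense
modulo $\tau$. By Baire's theorem, (\ref{Eq1.4}) has infinitely many solutions for
a dense set of real numbers $\eta$. So a proof of (\ref{Eq1.2}) along these lines
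would need information on the particular constant $\sigma$ attached to the
arctangent sum.

\section{Denominator of $x_n$ and proof of Theorem \ref{thm1.4}}

In this last section, we specialize Theorem \ref{thm1.3} to the arctangent series
and combine it with the results of Section 2.\\

{\it Proof of Theorem \ref{thm1.4}.}
Let $g(z):=\arctan z$. Then $e_r=(-1)^{(r-1)/2}$ for odd $r$ and $e_r=0$ for even
$r$. So Condition I holds with $E=1$. Condition II holds because $\mathcal{P}$
contains all primes $p\equiv3\pmod4$. Put
$$s_n:=\sum_{k=1}^{n}\arctan\frac1k=\frac{n\pi}{2}-\theta_n.$$
Let $\mathcal{E}$ be the set of the integers $n\ge3$ which satisfy (\ref{Eq1.4})
with $\eta=0$ and $\tau=\pi/2$. Then part (i) is a special case of Theorem
\ref{thm1.3}.

Now let $n\ge3$ and $n\notin\mathcal{E}$. Then
$$1\ge|\cos\theta_n|\ge\frac2\pi\dist\Big(\theta_n,\frac\pi2\mathbb{Z}\Big)
=\frac2\pi\dist\Big(s_n,\frac\pi2\mathbb{Z}\Big)>\frac2\pi\,n^{-(\log\log n)^3}.$$
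So (\ref{Eq2.1}) gives
$$\log\den(x_n)=\hgt(x_n)+O\big((\log n)(\log\log n)^3\big),$$
and part (ii) follows from Theorem \ref{thm1.2}. In particular, $\den(x_n)>1$ for
all large $n\notin\mathcal{E}$. Together with part (i), this gives the last
assertion of Theorem \ref{thm1.4}. \hfill$\Box$\\

We end with a family of sums to which Theorem \ref{thm1.3} applies in the same way.
It contains both the arctangent sum and the harmonic sum.\\
\\
{\bf Example 5.1.} Let $D$ be an integer which is not the square of a nonzero
integer, and let
$$g(z):=\sum_{j=0}^{\infty}\frac{D^j}{2j+1}z^{2j+1}.$$
Condition I holds with $E=\max(1,|D|)$. For an odd prime $p$, Euler's criterion
gives $e_p=D^{(p-1)/2}\equiv\big(\frac Dp\big)\pmod p$. We distinguish two cases.

{\sc Case 1.} $D\ne0$. Then $\mathcal{P}$ contains all odd primes that are inert in
$\mathbb{Q}(\sqrt D)$, so $g$ is admissible. Thus Theorem \ref{thm1.3} applies to
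the real numbers
$$s_n=\frac{1}{2\sqrt D}\sum_{E<k\le n}\log\frac{k+\sqrt D}{k-\sqrt D},$$
where $\log$ is the principal branch. For $D=-1$ this is, up to an additive
constant, the sequence used in the proof of Theorem \ref{thm1.4}.

{\sc Case 2.} $D=0$. Then $g(z)=z$, and $\mathcal{P}$ is the set of all primes.
Taking $\eta=0$ and $\tau=1$, we find that
$$\Big\|1+\frac12+\cdots+\frac1n\Big\|>n^{-(\log\log n)^3}$$
for all but $O((\log\log N)^6(\log\log\log N)^3)$ integers $n$ with $3\le n\le N$.
\hfill$\Box$

\end{document}
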